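\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{I}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}^{\alpha}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nt}{\lfloor nt\rfloor}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[A short proof of the limit theorem for rough volatility]{A short proof of the functional central limit theorem for rough volatility}
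\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horvath, Jacquier, Muguruza and S{\o}jmark proved that random walk approximations of rough volatility models converge weakly in Skorokhod space, for every Hurst exponent $H\in(0,1)$. We give a short proof of their theorem from textbook tools. It needs no mapping theorem for fractional operators between H\"older spaces: the operator is closed for the uniform norm, and this is enough. A single moment inequality gives both tightness and the convergence of the stochastic integrals, and the cases $H<1/2$ and $H>1/2$ are treated together. The argument also requires less of the kernel, of the volatility functional and of the innovations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The approximation of Brownian paths by random walks goes back to Donsker~\cite{Donsker}. Lamperti~\cite{Lamperti} carried it over to H\"older norms, and Davydov~\cite{Davydov} to fractional Brownian limits. The subject gained a financial motivation with rough volatility~\cite{BFG,GJR}, where the variance of an asset is a functional of a singular convolution. To justify a tree or a Monte Carlo method for such a model, one has to follow the convolution, the correlated noise driving the asset, and the stochastic integral combining the two.

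Horvath, Jacquier, Muguruza and S{\o}jmark~\cite[Theorem~1.10]{HJMS} did so for a large class of models. Their proof has four parts. A theorem of Kushner~\cite{Kushner} identifies the limit of the Euler scheme for the underlying diffusion. The tightness theory of Ra\v{c}kauskas and Suquet~\cite{RS}, together with an interpolation estimate, upgrades this to convergence in a H\"older space. An extension of the Hardy--Littlewood theorem on fractional integrals~\cite[Proposition~1.2, Appendices~A and~C]{HJMS} shows that the convolution is continuous between H\"older spaces. Finally, the theorem of Kurtz and Protter~\cite{KP} handles the price. The continuity argument was later taken up by Fukasawa and Ugai~\cite{FU} for discretisation errors. We know of no other proof of the theorem in this generality.

The proof below uses none of these four ingredients. The fractional operator is the derivative of an operator which is bounded for the uniform norm, so it is \emph{closed}: once the convolved paths are known to be tight, their limit can only be the right one. Tightness comes from Burkholder's inequality, written for integrals against the interpolated walk. In this form it applies at all times, on or off the grid, and the analysis of the kernel reduces to the single line~\eqref{eq:kernel}. The same inequality gives a convergence lemma for stochastic integrals, which we apply twice, first to the diffusion and then to the price. The deterministic continuity result of~\cite{HJMS}, which has its own interest, is bypassed and not reproved.

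Each of these devices has a history, and our contribution is to combine them into a short and complete proof. The closest sources are two papers on stochastic Volterra equations. Lemma~\ref{lem:tight} is a random walk counterpart of the H\"older bound of Abi Jaber, Larsson and Pulido~\cite[Lemma~2.4]{ALP}. Passing to the limit in the time-integrated convolution is the method of Abi Jaber, Cuchiero, Larsson and Pulido~\cite[Section~3]{ACLP}, who work in $L^p$ spaces. Integrals of deterministic kernels against interpolated walks, and moment bounds for them, appear in the work of Bardina, Jolis and Quer-Sardanyons~\cite{BJQ} and of Bardina, Rovira and Tindel~\cite{BRT}. Freezing an integrand on a coarse grid after an almost sure representation is Skorokhod's classical argument~\cite{Skorokhod}; see also Gy\"ongy and Krylov~\cite{GK}.

Section~\ref{sec:model} describes the model and states the theorem, Section~\ref{sec:proof} contains the whole proof, and Section~\ref{sec:applications} draws two further consequences from it.

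\medskip
\textbf{Notations}: Let $\TT:=[0,1]$. We write $\Cc(\TT)$ for the continuous functions with the uniform norm $\|\cdot\|_\infty$, and $\Dd(\TT)$ for the c\`adl\`ag functions with the Skorokhod topology. The H\"older space $\Cc^\gamma(\TT)$ carries the norm $\|f\|_\gamma:=\|f\|_\infty+\sup_{s\ne t}|f(t)-f(s)|/|t-s|^\gamma$. Norms of random variables are written $\|\cdot\|_{L^p}$. We set $(f*h)(t):=\int_0^tf(t-s)h(s)\D s$, $t_k:=k/n$ and $\eta_n(t):=\nt/n$. The letter~$C$ stands for finite constants which never depend on~$n$.

\section{Rough volatility models and their approximation}\label{sec:model}

\subsection{The fractional operator}
Fix $\alpha\in(-\frac12,\frac12)$, put $H:=\alpha+\frac12$, and let $g$ be a continuously differentiable function on $(0,1]$ with
\begin{equation}\label{eq:g}
|g(u)|\le Cu^{\alpha}\qquad\text{and}\qquad|g'(u)|\le Cu^{\alpha-1}.
\end{equation}

\begin{definition}\label{def:G}
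For $f\in\Cc(\TT)$, we denote by $\Gg f$ the continuous function, if there is one, such that
\begin{equation}\label{eq:G}
1*\Gg f=g*(f-f(0)).
\end{equation}
\end{definition}

This is the generalised fractional operator of~\cite[Definition~1.1]{HJMS}. For $\alpha<0$, that operator is defined as the derivative of the right-hand side of~\eqref{eq:G}. For $\alpha>0$ it is defined as $g'*(f-f(0))$, which satisfies~\eqref{eq:G} because $g=1*g'$. If $f$ is piecewise linear, then $f-f(0)=1*f'$ and $g*f'$ is continuous, so that
\begin{equation}\label{eq:Glinear}
(\Gg f)(t)=\int_0^tg(t-u)\,\D f(u).
\end{equation}

\subsection{The model}
Let $(W,B)$ be a pair of standard Brownian motions with correlation $\rho\in[-1,1]$. The factor~$Y$, the variance~$V$ and the log-price~$X$ are given by
\begin{align}
Y(t)&=Y_0+\int_0^tb(Y(u))\D u+\int_0^ta(Y(u))\D W(u),\label{eq:Y}\\
X(t)&=-\frac12\int_0^tV(u)\D u+\int_0^t\sqrt{V(u)}\,\D B(u),\qquad V:=\Phi(\Gg Y),\label{eq:X}
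\end{align}
where $Y_0$ is a point of a closed state space $\Dd_Y\subseteq\RR$.

\begin{assumption}\label{ass:Y}
The functions $a,b$ are continuous on~$\Dd_Y$, they satisfy $|a(y)|+|b(y)|\le C(1+|y|)$, and~\eqref{eq:Y} has a unique strong solution.
\end{assumption}

The last condition has its usual meaning~\cite[Chapter~IV, Section~1]{IW}, equivalent to existence and pathwise uniqueness. In particular, there is a measurable map~$\Gamma$ such that every solution, on any filtered probability space, is the image under~$\Gamma$ of its driving Brownian motion.

\begin{assumption}\label{ass:Phi}
For some $\gamma\in(0,H)$, the map $\Phi:\Cc^\gamma(\TT)\to\Cc(\TT)$ is continuous and its values are non-negative functions. It is non-anticipative: $\Phi(f)(t)$ depends only on $f|_{[0,t]}$.
\end{assumption}

\begin{example}\label{ex:Bergomi}
The rough Bergomi model~\cite{BFG} has $Y=W$, $g(u)=u^\alpha$ and $\Phi(f)(t)=v(t)\mathrm{e}^{\nu f(t)}$, with $\nu>0$ and $v$ positive and continuous. Every $\gamma\in(0,H)$ is then admissible.
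\end{example}

\subsection{The scheme and the main theorem}

\begin{assumption}\label{ass:noise}
The pairs $(\zeta_k,\xi_k)_{k\ge1}$ are iid. Their coordinates have mean zero, variance $\sigma^2>0$, correlation~$\rho$ and moments of every order.
\end{assumption}

Let $W_n$, $B_n$ and $Y_n$ be the continuous processes, linear between consecutive grid points, with
\begin{gather*}
W_n(t_k):=\frac1{\sigma\sqrt n}\sum_{j=1}^k\zeta_j,\qquad
B_n(t_k):=\frac1{\sigma\sqrt n}\sum_{j=1}^k\xi_j,\\
Y_n(0):=Y_0,\qquad Y_n(t_k):=Y_n(t_{k-1})+\frac{b(Y_n(t_{k-1}))}{n}+\frac{a(Y_n(t_{k-1}))}{\sigma\sqrt n}\,\zeta_k.
\end{gather*}
The discrete variance is $V_n:=\Phi(\Gg Y_n)$, and the discrete log-price is
\[
X_n(t):=-\frac1{2n}\sum_{k=1}^{\nt}V_n(t_{k-1})+\frac1{\sigma\sqrt n}\sum_{k=1}^{\nt}\sqrt{V_n(t_{k-1})}\,\xi_k.
\]

\begin{theorem}\label{thm:main}
Under~\eqref{eq:g} and Assumptions~\ref{ass:Y}, \ref{ass:Phi} and~\ref{ass:noise}, the processes~$X_n$ and~$X$ are well defined, and $X_n$ converges to~$X$ in law on $\Dd(\TT)$.
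\end{theorem}

\begin{remark}
This contains~\cite[Theorem~1.10]{HJMS}, which also asks for a bound on~$g''$ and for continuity of~$\Phi$ from $\Cc^\gamma(\TT)$ to itself for all $\gamma\in(0,1)$. Two conventions are tacit there and are in force here too. First, $\Phi$ is non-anticipative. This serves only to make~$V$ and~$V_n$ adapted, as both the It\^o integral in~\eqref{eq:X} and the proof in~\cite[Section~2.4]{HJMS} require. Second, the recursion for~$Y_n$ makes sense, that is, $Y_n(t_k)\in\Dd_Y$. This is automatic when $\Dd_Y=\RR$, and square-root diffusions are covered by taking $a(y)=\nu\sqrt{y^+}$ on~$\RR$.
\end{remark}

\section{Weak convergence from one moment inequality}\label{sec:proof}

\subsection{Classical tools}
Besides basic It\^o calculus and Gronwall's lemma, we use the following facts.
\begin{itemize}
\item \emph{Donsker's theorem}~\cite{Billingsley}: $(W_n,B_n)$ converges in law to $(W,B)$ for the uniform norm.
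\item \emph{Burkholder's inequality}~\cite{Burkholder}: for $p\ge2$ and martingale differences $(d_k)$,
\[
\Bigl\|\max_k|d_1+\dots+d_k|\Bigr\|_{L^p}^2\le C_p\Bigl\|\sum_kd_k^2\Bigr\|_{L^{p/2}}\le C_p\sum_k\|d_k\|_{L^p}^2.
\]
\item \emph{Kolmogorov's criterion}~\cite[Appendix~A]{FV}: if continuous processes~$U_n$ start from a fixed point and satisfy $\|U_n(t)-U_n(s)\|_{L^p}\le C|t-s|^\kappa$ on~$\TT$, then $\sup_n\EE\|U_n\|_\mu<\infty$ for $0<\mu<\kappa-1/p$.
\item \emph{The Arzel\`a--Ascoli theorem}: closed balls of $\Cc^\mu(\TT)$ are compact in $\Cc(\TT)$, and in $\Cc^\lambda(\TT)$ for $0<\lambda<\mu$.
\item \emph{The theorems of Prokhorov and Skorokhod}~\cite{Billingsley}: a tight sequence of random elements of a Polish space has a subsequence whose terms can be realised on one probability space, each with its original law, so as to converge almost surely.
\end{itemize}

\subsection{Moment bounds and tightness}
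Put $Z_n(t):=(t,W_n(t),B_n(t))$ and $Z(t):=(t,W(t),B(t))$. Let $\Ff^n_t:=\sigma(Z_n(s):s\le\eta_n(t))$, the $\sigma$-field of the first~$\nt$ pairs of innovations. For $\RR^3$-valued processes~$h$, write
\[
I_n(h)(t):=\int_0^{\eta_n(t)}h\cdot\D Z_n\qquad\text{and}\qquad I(h)(t):=\int_0^th\cdot\D Z.
\]
The first is a pathwise Lebesgue integral, the second an It\^o integral. With the step processes
\[
y_n:=\bigl(b(Y_n\circ\eta_n),\,a(Y_n\circ\eta_n),\,0\bigr)
\qquad\text{and}\qquad
x_n:=\bigl(-\tfrac12V_n,\,0,\,\sqrt{V_n}\bigr)\circ\eta_n,
\]
the scheme becomes
\begin{equation}\label{eq:scheme}
\D Y_n=y_n\cdot\D Z_n,\qquad Y_n\circ\eta_n=Y_0+I_n(y_n),\qquad X_n=I_n(x_n).
\end{equation}
The first lemma says that the walk obeys the same moment bound as Brownian motion.

\begin{lemma}\label{lem:moment}
For $p\ge2$ there is a constant~$C$ such that
\[
\bigl\|\,\|I_n(h)\|_\infty\bigr\|_{L^p}^2\le C\int_0^1\|h(u)\|_{L^p}^2\,\D u
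\]
for all~$n$ and all measurable $(\Ff^n_t)$-adapted~$h$ for which the right-hand side is finite.
\end{lemma}

\begin{proof}
We treat the coordinates of $h=(h^1,h^2,h^3)$ separately. For~$h^1$, use the Minkowski and Cauchy--Schwarz inequalities. For~$h^2$, the variables
\[
d_k:=\int_{t_{k-1}}^{t_k}h^2\,\D W_n=\frac{\sqrt n\,\zeta_k}{\sigma}\int_{t_{k-1}}^{t_k}h^2(u)\,\D u
\]
are martingale differences, since the last integral is $\Ff^n_{t_{k-1}}$-measurable and $\zeta_k$ is independent of $\Ff^n_{t_{k-1}}$. This independence and the same two inequalities give $\|d_k\|_{L^p}^2\le C\int_{t_{k-1}}^{t_k}\|h(u)\|_{L^p}^2\D u$, and Burkholder's inequality concludes. The coordinate~$h^3$ is handled like~$h^2$.
\end{proof}

\begin{lemma}\label{lem:tight}
The sequence $(Y_n)$ is tight in $\Cc(\TT)$, and $\sup_n\EE\|\Gg Y_n\|_\mu<\infty$ for every $\mu\in(0,H)$.
\end{lemma}

\begin{proof}
Choose $p>2$ with $\mu<H-1/p$. The step function $q_n(t):=\|y_n(t)\|_{L^p}^2$ is finite, by induction along the grid. Linear growth, \eqref{eq:scheme} and Lemma~\ref{lem:moment} with $h=\mathbf 1_{[0,t]}y_n$ give $q_n(t)\le C+C\int_0^tq_n(u)\D u$. Hence $q_n\le C$ by Gronwall's lemma. For any deterministic $\varphi\in L^2(\TT)$, Lemma~\ref{lem:moment} with $h=\varphi y_n$ now yields
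\begin{equation}\label{eq:phi}
\Bigl\|\int_0^1\varphi\,\D Y_n\Bigr\|_{L^p}^2\le C\int_0^1\varphi(u)^2\,\D u.
\end{equation}

Let $0\le s<t\le1$ and $\delta:=t-s$. The choice $\varphi=\mathbf 1_{[s,t]}$ gives $\|Y_n(t)-Y_n(s)\|_{L^p}\le C\delta^{1/2}$, so $(Y_n)$ is tight by Kolmogorov's criterion and Arzel\`a--Ascoli. Next, set $g:=0$ on $(-\infty,0]$ and choose $\varphi=g(t-\cdot)-g(s-\cdot)$. Using the bound on~$g$ for $r\le\delta$ and the bound on~$g'$ for $r>\delta$,
\begin{equation}\label{eq:kernel}
\int_0^1\varphi^2=\int_{-\delta}^s\bigl(g(r+\delta)-g(r)\bigr)^2\D r
\le C\int_0^{2\delta}r^{2\alpha}\D r+C\delta^2\int_\delta^\infty r^{2\alpha-2}\D r\le C\delta^{2H}.
\end{equation}
By~\eqref{eq:Glinear} and~\eqref{eq:phi}, $\|\Gg Y_n(t)-\Gg Y_n(s)\|_{L^p}\le C\delta^H$. As $\Gg Y_n(0)=0$, Kolmogorov's criterion applies again.
\end{proof}

In particular $\Gg Y_n\in\Cc^\gamma(\TT)$ almost surely, so $V_n$ and $X_n$ are well defined.

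\subsection{Closedness of the fractional operator}
From now on, fix $\mu\in(\gamma,H)$. Let $\Ee_R$ be the set of $f\in\Cc(\TT)$ such that $\Gg f$ exists and $\|\Gg f\|_\mu\le R$, and let $\Ee:=\bigcup_{R\in\mathbb N}\Ee_R$.

\begin{lemma}\label{lem:closed}
If $f_n\in\Ee_R$ and $f_n\to f$ uniformly, then $f\in\Ee_R$ and $\Gg f_n\to\Gg f$ in $\Cc^\lambda(\TT)$ for every $\lambda\in(0,\mu)$. In particular, $\Phi(\Gg f_n)\to\Phi(\Gg f)$ uniformly.
\end{lemma}

\begin{proof}
The functions $\Gg f_n$ lie in the ball $\{\|\cdot\|_\mu\le R\}$, which is compact in $\Cc^\lambda(\TT)$. Let $w$ be a limit point. Since $g$ is integrable, we may pass to the limit in $1*\Gg f_n=g*(f_n-f_n(0))$ to get $1*w=g*(f-f(0))$. So $\Gg f$ exists and is the only limit point.
\end{proof}

The lemma also settles measurability. Each~$\Ee_R$ is closed in $\Cc(\TT)$ and $\Phi\circ\Gg$ is continuous on it, so $\Phi\circ\Gg$ is a Borel map on the Borel set~$\Ee$. Moreover $\Phi(\Gg f)(t)=\Phi\bigl((\Gg f)(\cdot\wedge t)\bigr)(t)$, which is a Borel function of $f|_{[0,t]}$ by the same argument on $[0,t]$. Thus $\Phi\circ\Gg$ preserves adaptedness, and $x_n$ is $(\Ff^n_t)$-adapted.

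\subsection{Convergence of stochastic integrals}
In the next lemma, the $Z_n$ and~$Z$ are any copies of the above processes on a common probability space, and $n$ may run along a subsequence.

\begin{lemma}\label{lem:integral}
Let $h_n$ be $(\Ff^n_t)$-adapted step processes. Let $h$ be continuous and adapted to a filtration in which $(W,B)$ is a Brownian motion. If $Z_n\to Z$ and $h_n\to h$ uniformly, almost surely, then $\|I_n(h_n)-I(h)\|_\infty\to0$ in probability.
\end{lemma}

\begin{proof}
Projecting the values of~$h_n$ and~$h$ onto the ball of radius~$R$ preserves the hypotheses. It leaves the integrals unchanged on the event $\{\sup_n\|h_n\|_\infty\le R\}$, whose probability tends to one as $R\to\infty$. We may therefore assume that all integrands are bounded by one constant. Then $\eps_m:=\EE\|h-h\circ\eta_m\|_\infty^2$ tends to zero. For fixed~$m$, write
\[
I_n(h_n)-I(h)=I_n(h_n-h_n\circ\eta_m)+\bigl[I_n(h_n\circ\eta_m)-I(h\circ\eta_m)\bigr]+I(h\circ\eta_m-h).
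\]
The bracket tends to zero uniformly, almost surely, because
\[
I_n(h_n\circ\eta_m)(t)=\sum_{j=0}^{m-1}h_n\bigl(\tfrac jm\bigr)\cdot\Bigl(Z_n\bigl(\eta_n(t)\wedge\tfrac{j+1}m\bigr)-Z_n\bigl(\eta_n(t)\wedge\tfrac jm\bigr)\Bigr)
\]
converges term by term. By Lemma~\ref{lem:moment} with $p=2$, the uniform norm of the first term has second moment at most $C\,\EE\|h_n-h_n\circ\eta_m\|_\infty^2$, which tends to $C\eps_m$ by bounded convergence. For the last term, Doob's inequality and the It\^o isometry give the bound $C\eps_m$. Hence
\[
\limsup_{n\to\infty}\EE\bigl[1\wedge\|I_n(h_n)-I(h)\|_\infty\bigr]\le C\sqrt{\eps_m},
\]
with $C$ independent of~$m$, and we let $m\to\infty$.
\end{proof}

\subsection{Identifying the limit and proof of Theorem~\ref{thm:main}}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to find, within any subsequence, a further one along which $X_n$ converges in law to~$X$. By Donsker's theorem and Lemma~\ref{lem:tight}, the triples
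\[
\bigl(Z_n,\;Y_n,\;\|\Gg Y_n\|_\mu\bigr)
\]
are tight in the Polish space $\Cc(\TT)^3\times\Cc(\TT)\times\RR$. After extracting a subsequence and changing the probability space, we may assume that they converge almost surely. Every object in the scheme is a Borel function of~$Z_n$, so the relations between them and the law of~$X_n$ are unchanged. Denote the limits of~$Z_n$ and~$Y_n$ by $\wt Z=(t,\wt W,\wt B)$ and~$\wt Y$; then $\wt Z$ has the law of~$Z$. The third coordinates converge, so they are almost surely bounded in~$n$. Lemma~\ref{lem:closed}, applied path by path, shows that $\wt Y\in\Ee$ and
\begin{equation}\label{eq:V}
V_n\to\wt V:=\Phi(\Gg\wt Y)\quad\text{uniformly, almost surely.}
\end{equation}

For $s<t$, the increment $Z_n(t)-Z_n(\eta_n(s))$ is independent of $\bigl((Z_n,Y_n)(\eta_n(u))\bigr)_{u\le s}$. Independence passes to almost sure limits, so $\wt Z(t)-\wt Z(s)$ is independent of $\bigl((\wt Z,\wt Y)(u)\bigr)_{u\le s}$. Thus $(\wt W,\wt B)$ is a Brownian motion in the augmented filtration generated by $(\wt Z,\wt Y)$, to which $\wt V$ is also adapted.

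Since $a$ and~$b$ are continuous on the closed set~$\Dd_Y$, we have $y_n\to(b(\wt Y),a(\wt Y),0)$ uniformly, almost surely. Lemma~\ref{lem:integral} lets us pass to the limit in $Y_n\circ\eta_n=Y_0+I_n(y_n)$, and shows that $\wt Y$ solves~\eqref{eq:Y} with driver~$\wt W$. Therefore $\wt Y=\Gamma(\wt W)$, and $(\wt Z,\wt Y)$ has the law of $(Z,Y)$. It follows that $Y\in\Ee$ almost surely, so that $V$ and~$X$ are well defined, and that $(\wt Z,\wt V)$ has the law of $(Z,V)$.

Finally, \eqref{eq:V} gives $x_n\to(-\frac12\wt V,0,\wt V^{1/2})$ uniformly, almost surely. By Lemma~\ref{lem:integral} once more,
\[
X_n=I_n(x_n)\longrightarrow-\frac12\int_0^\cdot\wt V(u)\,\D u+\int_0^\cdot\wt V(u)^{1/2}\,\D\wt B(u)
\]
in probability for the uniform norm, and hence in $\Dd(\TT)$. The limit has the law of~$X$, because the two are limits in probability of the same Riemann sums, formed from $(\wt Z,\wt V)$ and from $(Z,V)$.
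\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Convergence in H\"older norms}
In~\cite{HJMS}, the convergence of $\Gg Y_n$ in H\"older spaces (the rough Donsker theorem, Theorem~2.9 there) is deduced from the continuity of~$\Gg$. Closedness gives it for the same range of exponents.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, the pair $(\Gg Y_n,X_n)$ converges in law to $(\Gg Y,X)$ on $\Cc^\lambda(\TT)\times\Dd(\TT)$, for every $\lambda\in(0,H)$.
\end{corollary}

\begin{proof}
Take $\mu\in(\max\{\gamma,\lambda\},H)$. By Lemma~\ref{lem:closed}, $\Gg$ is a Borel map from~$\Ee$ into a $\sigma$-compact, hence separable, subset of $\Cc^\lambda(\TT)$. On the probability space of Section~\ref{sec:end}, the same lemma gives $\Gg Y_n\to\Gg\wt Y$ in $\Cc^\lambda(\TT)$ almost surely. The pair therefore converges in probability there, to a limit with the law of $(\Gg Y,X)$.
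\end{proof}

\subsection{Innovations with finitely many moments}

\begin{corollary}
Theorem~\ref{thm:main} remains true if the moment condition in Assumption~\ref{ass:noise} is weakened to $\EE[\xi_1^2]<\infty$ and $\EE|\zeta_1|^p<\infty$ for one $p>\max\{2,1/(H-\gamma)\}$.
\end{corollary}

\begin{proof}
Take $\mu\in(\gamma,H-1/p)$. The proof of Lemma~\ref{lem:tight} for this~$\mu$ uses Lemma~\ref{lem:moment} with exponent~$p$, and only for integrands whose third coordinate vanishes. Every other step uses second moments only.
\end{proof}

In the rough Bergomi model of Example~\ref{ex:Bergomi}, $\gamma$ can be taken arbitrarily small, so any $p>\max\{2,1/H\}$ is enough.

\end{document}
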